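\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\pr}{{\rm pr}}
\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb R}
\newcommand{\bPhi}{\bar\Phi}

\title{On the Calibration of Heavy-tailed Combination Tests\\ for Convex Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A global null hypothesis is commonly tested by applying several tests to the same data and merging their $p$-values with the harmonic mean or the Cauchy combination. The most general justification available assumes a regularly varying joint tail and gives no bound at the level actually used. We show that for convex statistics of Gaussian data, such as norms, maxima and positive semidefinite quadratic forms, no assumption on the dependence is needed: conditions on the marginal null distributions suffice. If these have increasing hazard rates, then rejecting when the harmonic mean of $d$ $p$-values is below $\alpha/\{1+\max(\kappa,\kappa^{2/3})\}$, where $\kappa=\log d/\Phi^{-1}(1-\alpha)$, controls the type-I error at every $\alpha<1/2$ and in every dimension. A marginal adjustment extends this to all convex statistics. The unadjusted test is shown to be asymptotically calibrated for any fixed collection of seminorms of a Gaussian process. It is calibrated uniformly over all collections of $d$ positive semidefinite quadratic forms if and only if $\log d=o[\{\log(1/\alpha)\}^{1/2}]$. The proofs combine Ehrhard's inequality with the fact that the harmonic mean is calibrated on average over levels under every dependence structure. We also characterize the dependence structures under which it is calibrated without averaging.
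\end{abstract}

\section{Introduction}

When no single test is powerful against all alternatives of interest, a common remedy is to run several tests and combine them. Rare-variant analysis combines linear and quadratic statistics of one score vector (Liu et al., 2019; Li et al., 2020). High-dimensional testing combines $\ell_q$ norms with maxima (e.g., Zhao et al., 2026). The component tests share their data, and even for Gaussian data the copula of their $p$-values is usually neither Gaussian nor tractable.

Heavy-tailed combination tests are designed for this situation. Let $P_1,\dots,P_d$ be $p$-values and let $w_1,\dots,w_d>0$ be fixed weights that sum to one. The Pareto combination test, or harmonic mean test (Good, 1958; Wilson, 2019), rejects at nominal level $\alpha$ when
\[
T_w:=\sum_{i=1}^d w_iX_i>1/\alpha,\qquad X_i:=1/P_i .
\]
The Cauchy combination test (Liu and Xie, 2020) rejects when $\sum_i w_i\cot(\pi P_i)>\cot(\pi\alpha)$. Because $\cot x\le 1/x$ on $(0,\pi)$, its statistic is at most $T_w/\pi$, so upper bounds for the Pareto test carry over to it. All probabilities below are computed under the null hypothesis.

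\begin{definition}[calibration and honesty]
Let $r(\alpha)$ be the type-I error of a test divided by its nominal level $\alpha$. The test is \emph{honest at level $\alpha$} if $r(\alpha)\le1$, and \emph{calibrated} if $r(\alpha)\to1$ as $\alpha\downarrow0$. It is \emph{uniformly calibrated} over a class of models, which may depend on $\alpha$, if this convergence is uniform over the class and over the weights.
\end{definition}

Liu and Xie (2020) proved calibration for normal copulas. They also allowed $d$ to grow, under restrictions on the eigenvalues and entries of the correlation matrix. Long et al.\ (2023), Fang et al.\ (2023) and Gui, Jiang and Wang (2025) treated other asymptotically independent copulas. Chakraborty et al.\ (2025) and Gui, Mao, Wang and Wang (2025) showed that the Pareto test is calibrated whenever $X=(X_i)_{i=1}^d$ is multivariate regularly varying, and Liu (2026) derived second-order expansions in that framework. These last three works fix the joint law and let $\alpha\downarrow0$.

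The available finite-level results are less favourable. Under arbitrary dependence the critical value must be multiplied by a factor asymptotic to $\log d$ (Vovk and Wang, 2020). A constant factor suffices for some Clayton copulas, but not under independence (Chen et al., 2026). Weak equicorrelation distorts the Cauchy test when $d$ is large (Ota, 2026); see also Yang and Xue (2026) on large $d$. One would therefore like a guarantee that holds at the level in use, covers nonlinear statistics, and rests on conditions that can be checked.

In this paper, we obtain such a guarantee for \emph{convex statistics of Gaussian data}. The dimension and covariance of the data are arbitrary, and so is the relation between the statistics. The only further conditions concern the marginal null distributions, which the analyst already needs in order to compute the $p$-values. Our main results are Theorem~\ref{t:finite}, which gives an explicit critical value that is honest at every level below $1/2$, and Theorem~\ref{t:uniform}, which gives uniform calibration of the unadjusted test. Theorem~\ref{t:sharp} shows that the critical value is asymptotically optimal, and that the permitted growth of $d$ cannot be improved.

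The argument has two parts. In \S\ref{s:arbitrary} we show that under \emph{every} copula the Pareto test has $r(\alpha)$ close to one on average over long ranges of $\log\alpha$. In \S\ref{s:convex} we show that convexity prevents $r$ from having narrow peaks. The second step is a local version of an inequality of Gozlan et al.\ (2019), who bounded the tails of log-convex functions by means of Ehrhard's inequality; see also Lehec (2016) and Eldan and Lee (2018). Wei (2026) used convexity of a related statistic to study the false discovery rate of $z$-tests.

We write $\phi$, $\Phi$ and $\bPhi=1-\Phi$ for the standard normal density, distribution and survival functions, and set
\[
z_\alpha:=\Phi^{-1}(1-\alpha),\qquad H(w):=\sum_{i=1}^d w_i\log(1/w_i)\le\log d .
\]
Recall that $z_\alpha^2\sim2\log(1/\alpha)$ as $\alpha\downarrow0$.

\section{Calibration under arbitrary dependence}\label{s:arbitrary}

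\subsection{Calibration on average}

We begin with a truncation inequality of the kind familiar from worst-case bounds for merged $p$-values (Vovk and Wang, 2020). We need it in both directions and between two thresholds.

\begin{lemma}\label{l:window}
Let $Y_1,\dots,Y_d$ be non-negative random variables and $U=\sum_iw_iY_i$. Put
\[
B(t):=\sum_{i=1}^dw_i\int_t^{t/w_i}\pr(Y_i>y)\,dy .
\]
Then, for $0<t_1<t_2$,
\[
-B(t_1)\le\int_{t_1}^{t_2}\Big\{\pr(U>y)-\sum_{i=1}^dw_i\,\pr(Y_i>y)\Big\}dy\le B(t_2).
\]
\end{lemma}

\begin{proof}
The map $y\mapsto y\wedge t$ is concave and subadditive on $[0,\infty)$. Hence
\[
\sum_iw_i(Y_i\wedge t)\le U\wedge t\le\sum_iw_i\{Y_i\wedge(t/w_i)\}.
\]
Thus $D(t):=\E(U\wedge t)-\sum_iw_i\E(Y_i\wedge t)$ lies in $[0,B(t)]$. The integral in the statement equals $D(t_2)-D(t_1)$.
\end{proof}

\begin{proposition}\label{p:average}
Let $P_1,\dots,P_d$ be uniform on $(0,1)$, with any joint law. The Pareto test satisfies
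\[
\Big|\int_{\alpha_1}^{\alpha_2}\{r(\alpha)-1\}\frac{d\alpha}{\alpha}\Big|\le H(w),\qquad 0<\alpha_1<\alpha_2\le1 .
\]
In particular, $\liminf_{\alpha\downarrow0}r(\alpha)\le1\le\limsup_{\alpha\downarrow0}r(\alpha)$.
\end{proposition}

\begin{proof}
Take $Y_i=X_i$ in Lemma~\ref{l:window}, so that $B(t)=H(w)$ for $t\ge1$, and substitute $y=1/\alpha$.
\end{proof}

Calibration can therefore fail only through oscillation of $r$. This does occur in simple models.

\begin{example}[randomized Poisson tests]
Let $M$ be Poisson and $a_k=\pr(M\ge k)$, so that $a_{k+1}/a_k\to0$. With independent uniform $V_1,V_2$, put $P_i=a_{M+1}+V_i(a_M-a_{M+1})$. For equal weights, conditioning on $M$ gives
\[
r(a_k/2)\to2\,\pr(1/V_1+1/V_2>4)=1+(\log3)/4,\qquad k\to\infty .
\]
\end{example}

\subsection{The dependence structures that give calibration}

For uniform $p$-values, put $\mu_t:=t\,\pr(X/t\in\cdot)$. Since $\mu_t\{x_i>s\}\le1/s$, these measures are relatively compact for weak convergence on sets bounded away from the origin (Hult and Lindskog, 2006, Theorem 2.7). Call a subsequential limit as $t\to\infty$ a \emph{tail limit}. Multivariate regular variation means that there is only one tail limit, which is then homogeneous. It turns out that uniqueness plays no role in calibration.

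\begin{theorem}\label{t:iff}
The Pareto test is calibrated for every choice of weights if and only if every tail limit $\mu$ satisfies $\mu(sA)=s^{-1}\mu(A)$ for all $s>0$ and all Borel sets $A$.
\end{theorem}

The proof is in Appendix~\ref{a:iff}. This condition is exact, but it still concerns the unknown joint law. We next replace it by conditions on the marginals.

\section{Convex statistics and calibration of combination tests}\label{s:convex}

\subsection{Convex statistics of Gaussian data}

Let the data $G$ be a Gaussian element of $\R^n$, or of a separable Banach space, with any mean and covariance. A \emph{convex statistic} is a continuous convex real function of $G$. We use the following consequence of the inequality of Ehrhard (1983); see Bogachev (1998, \S\S4.2 and 4.4) for infinite dimensions.

\begin{lemma}[Ehrhard]\label{l:ehrhard}
If $S$ is a convex statistic, then $\zeta(s):=\Phi^{-1}\{\pr(S\le s)\}$ is concave, as a function with values in $(-\infty,\infty]$, on the set where $\pr(S\le s)>0$.
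\end{lemma}

The next inequality says that a peak of $s\mapsto e^s\pr(S>s)$, at a point with tail probability $a$, has width at least of order $z_a$.

\begin{lemma}\label{l:three}
Let $S$ be a convex statistic and suppose that $\pr(S>s)\ge a$, where $0<a<1/2$. Write $z=z_a$. Then, for all $u\ge0$,
\begin{align*}
e^u\,\pr(S>s+u)+e^{-u}\,\pr(S>s-u)&\ge e^u\bPhi(z+u/z)+e^{-u}\bPhi(z-u/z)\\
&\ge2a\exp\{-u^2/(2z^2)\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\psi(x)=e^u\bPhi(z+x)+e^{-u}\bPhi(z-x)$. Since
\[
\psi'(x)=2\phi(z)e^{-x^2/2}\sinh(zx-u),
\]
the minimum of $\psi$ is $\psi(u/z)$. By assumption $\zeta(s)\le z$. If $\zeta(s-u)=z-x$ is finite, Lemma~\ref{l:ehrhard} gives $\zeta(s+u)\le z+x$, so the left-hand side is at least $\psi(x)$. If $\zeta(s-u)=-\infty$, the left-hand side is at least $e^{-u}=\psi(\infty)$. This proves the first inequality.

The Mills ratio $R(x)=\bPhi(x)/\phi(x)=\int_0^\infty e^{-xy-y^2/2}dy$ is convex. With $v=u/z$, it follows that
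\[
\psi(v)=\phi(z)e^{-v^2/2}\{R(z+v)+R(z-v)\}\ge2\bPhi(z)e^{-v^2/2}.\qedhere
\]
\end{proof}

\subsection{Examples of log-concave $p$-values}

\begin{definition}
A $p$-value $P$ is \emph{log-concave} if $-\log P$ is a convex statistic and $\pr(P\le p)\le p$ for all $p\in(0,1)$.
\end{definition}

The definition involves one test at a time. Suppose that a convex statistic $S$ has a continuous survival function $\bar F$. Its exact $p$-value $\bar F(S)$ is log-concave whenever $\bar F$ is, that is, whenever $S$ has an increasing hazard rate. This holds in particular if $S$ has a log-concave density.

\begin{example}[classical tests]
The normal, half-normal and chi densities are log-concave. Hence one- and two-sided $z$-tests have log-concave $p$-values, as do chi-squared tests on arbitrary subspaces. So do the maximum test and Fisher's test applied to a set of independent $z$-scores. Different tests may use overlapping or correlated sets of scores.
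\end{example}

\begin{example}[arbitrary convex statistics]\label{e:hull}
For any convex statistic $S$, let $\bar F^\circ$ be the least log-concave majorant of $s\mapsto\pr(S\ge s)$, a device used for tail bounds by Bentkus (2004). If $S$ is not almost surely constant, then $-\log\bar F^\circ$ is finite, convex and non-decreasing. Thus $\bar F^\circ(S)$ is a log-concave $p$-value. It is computed from the marginal null distribution alone.
\end{example}

\subsection{Honesty at every level}

For $0<\alpha<1/2$ and $H\ge0$, define the critical value
\begin{equation}\label{e:c}
c(\alpha,H):=\inf_{L>0}\frac{2L+H}{J_\alpha(L)},\qquad
J_\alpha(L):=\int_{-L}^Le^u\,\bPhi(z_\alpha+u/z_\alpha)\,du .
\end{equation}
We treat the Pareto statistic $T_w=T_{w,1}$ together with the power means
\[
T_{w,\theta}:=\Big(\sum_{i=1}^dw_iP_i^{-\theta}\Big)^{1/\theta},\qquad0<\theta\le1 .
\]

\begin{theorem}\label{t:finite}
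Let $P_1,\dots,P_d$ be log-concave $p$-values computed from the same Gaussian data, and let $H\ge\min\{H(w),1/(1-\theta)\}$. Then
\[
\pr\{T_{w,\theta}>c(\alpha,H)\}\le\alpha,\qquad0<\alpha<1/2 .
\]
Moreover, with $\kappa=H/z_\alpha$,
\begin{equation}\label{e:factor}
1\le\alpha\,c(\alpha,H)\le\inf_{v>0}\frac{2v+\kappa}{\int_{-v}^ve^{-x^2/2}dx}\le1+\max(\kappa,\kappa^{2/3}).
\end{equation}
\end{theorem}

\begin{proof}
Write $T=T_{w,\theta}$. We first show that, for $0<t_1<t_2$,
\begin{equation}\label{e:window}
\int_{t_1}^{t_2}\pr(T>y)\,dy\le\log(t_2/t_1)+H .
\end{equation}
Since $T\le T_w$ and $\pr(X_i>y)\le1/y$, Lemma~\ref{l:window} gives this with $H(w)$ in place of $H$. For $\theta<1$, put $V=\sum_iw_i(X_i^\theta-t_2^\theta)_+$. The map $x\mapsto x^{1/\theta}\wedge t_2$ is Lipschitz with constant $t_2^{1-\theta}/\theta$. Together with Jensen's inequality, this yields
\[
(T\wedge t_2-t_1)_+\le\sum_iw_i(X_i\wedge t_2-t_1)_++t_2^{1-\theta}V/\theta .
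\]
Taking expectations and using $\E V\le\theta t_2^{\theta-1}/(1-\theta)$ gives \eqref{e:window} with $1/(1-\theta)$ in place of $H$.

Sums and positive powers of log-convex functions are log-convex, so $\log T$ is a convex statistic. Suppose that $\pr(T>t)\ge\alpha$. Apply Lemma~\ref{l:three} to $\log T$ at $s=\log t$, and integrate over $u\in[0,L]$. By \eqref{e:window},
\[
tJ_\alpha(L)\le\int_{-L}^Lte^u\,\pr(T>te^u)\,du\le2L+H .
\]
Hence $t\le c(\alpha,H)$. So $\pr(T>t)<\alpha$ for every $t>c(\alpha,H)$, and the first claim follows by right-continuity.

The first inequality in \eqref{e:factor} follows by applying this claim to a single $z$-test. The second follows from the last bound in Lemma~\ref{l:three}, with $L=vz_\alpha$. For the third, Jensen's inequality bounds the ratio by $\{1+\kappa/(2v)\}e^{v^2/6}$. Take $v=\min(1,\kappa^{1/3})$, or let $v\downarrow0$ if $\kappa=0$.
\end{proof}

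For fixed $d$, the price of honesty thus vanishes as $\alpha\downarrow0$. Letting $\theta$ approach one removes the dependence on $d$ altogether.

\begin{corollary}[a critical value free of $d$]\label{c:free}
Put $H_\alpha=(1+z_\alpha)^{1/2}$ and $\theta_\alpha=1-1/H_\alpha$, and reject when $T_{w,\theta_\alpha}>c(\alpha,H_\alpha)$. This test is honest at every $\alpha<1/2$ for any number of log-concave $p$-values. It is also calibrated under every fixed joint law for which the Pareto test is calibrated.
\end{corollary}

\begin{proof}
Honesty is Theorem~\ref{t:finite}. Calibration follows because $\alpha\,c(\alpha,H_\alpha)\to1$ by \eqref{e:factor}, and
\[
(\min_iw_i)^{(1-\theta)/\theta}\,T_w\le T_{w,\theta}\le T_w .\qedhere
\]
\end{proof}

\subsection{Uniform calibration}

We return to the unadjusted Pareto test. Let $S_1,\dots,S_d$ be convex statistics with continuous survival functions $\bar F_i$, and let $P_i=\bar F_i(S_i)$ be their exact $p$-values. We no longer assume increasing hazard rates. The data, the statistics, their number $d\ge2$ and the weights may all change as $\alpha\downarrow0$.

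\begin{theorem}\label{t:uniform}
Suppose that there are constants $q_i\in\R$, $\lambda_i>0$ and $\ell>0$, depending on $\alpha$, such that
\begin{equation}\label{e:gumbel}
\delta:=\max_{i\le d}\ \sup_{|u|\le\ell}\big|\log\bar F_i(q_i+u/\lambda_i)-\log\alpha+u\big|\longrightarrow0 .
\end{equation}
If $\log d=o(\ell\wedge z_\alpha)$, then $\alpha^{-1}\pr(T_w>1/\alpha)\to1$.
\end{theorem}

Condition \eqref{e:gumbel} says that each statistic has nearly exponential excesses around its critical value. For finitely many fixed statistics, it holds with some $\ell\to\infty$ whenever each of them lies in the Gumbel domain of attraction. Thus a univariate extreme value condition takes the place of multivariate regular variation.

\begin{proof}
We have $\ell\to\infty$, and by decreasing $\ell$ we may assume that $\ell=o(z_\alpha)$. Put $t=1/\alpha$ and $Y_i=t\exp\{\lambda_i(S_i-q_i)\}$. By \eqref{e:gumbel},
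\begin{equation}\label{e:Y}
e^{-\delta}\le y\,\pr(Y_i>y)\le e^\delta,\qquad te^{-\ell}\le y\le te^{\ell}.
\end{equation}
Let $I=\{i:w_i\ge e^{-\ell/3}\}$. Its total weight $W\ge1-de^{-\ell/3}$ tends to one. Put $U=\sum_{i\in I}(w_i/W)Y_i$ and $\rho(y)=y\,\pr(U>y)$. Then $\log U$ is a convex statistic.

\emph{Step 1.} We show that $\rho(y)\to1$ when $y/t\in[1/2,2]$ is fixed. Let $L=\ell/4$. For small $\alpha$, the interval $[ye^{-L},ye^{2L+\ell/3}]$ lies in the range of \eqref{e:Y}. Since $\log d=o(L)$, Lemma~\ref{l:window} gives
\begin{equation}\label{e:av}
\int_{u_1}^{u_2}\rho(ye^u)\,du=u_2-u_1+o(L),\qquad-L\le u_1<u_2\le2L .
\end{equation}

Suppose that $\rho(y)\ge1+\epsilon$ along a subsequence, where $\epsilon>0$. Apply Lemma~\ref{l:three} with $a=(1+\epsilon)/y$. Since $z_a\sim z_\alpha$ and $L=o(z_\alpha)$,
\[
\rho(ye^u)+\rho(ye^{-u})\ge2(1+\epsilon)-o(1)
\]
uniformly in $u\in[0,L]$. Integrating contradicts \eqref{e:av}. So $\limsup\rho(y)\le1$.

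In particular, $\pr(U>ye^u)\le2/y$ for all $u\ge0$ and small $\alpha$. Apply Lemma~\ref{l:three} at $s=\log y+u$, with $a=\pr(U>ye^u)$, so that $z_a\ge z_{2/y}\sim z_\alpha$. We get
\[
\rho(y)+\rho(ye^{2u})\ge\{2-o(1)\}\rho(ye^u)
\]
uniformly in $u\in[0,L]$; this is trivial if $a=0$. Integrating and using \eqref{e:av} gives $L\rho(y)+L\ge2L-o(L)$. So $\liminf\rho(y)\ge1$.

\emph{Step 2.} We compare $U$ with $T_w$. The variable $X_i$ is the non-decreasing function $y\mapsto1/\pr(Y_i>y)$ evaluated at $Y_i$. If $Y_i>te^\ell$ for some $i\in I$, then \eqref{e:Y} shows that both $U$ and $T_w$ exceed $2t$ for small $\alpha$. Otherwise, \eqref{e:Y} gives
\[
e^{-\delta}WU-te^{-\ell}\le\sum_{i\in I}w_iX_i\le e^\delta(U+te^{-\ell}).
\]
For fixed $\epsilon\in(0,1/2)$, a union bound handles the remaining indices:
\[
\pr\Big(\sum_{i\notin I}w_iX_i>\epsilon t/2\Big)\le2d^2e^{-\ell/3}\alpha/\epsilon=o(\alpha).
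\]
Hence, for small $\alpha$,
\[
\pr\{U>(1+\epsilon)t\}\le\pr(T_w>t)\le\pr\{U>(1-\epsilon)t\}+o(\alpha).
\]
Apply Step 1 and let $\epsilon\downarrow0$.
\end{proof}

The marginal condition holds automatically for the main classes of statistics. By a \emph{quadratic statistic} we mean a non-degenerate $G^\top AG+b^\top G$, where $G$ is finite-dimensional and $A$ is positive semidefinite. The following lemma is proved in Appendix~\ref{a:marg}.

\begin{lemma}\label{l:marg}
\emph{(i)} A fixed Lipschitz convex statistic with a continuous distribution satisfies \eqref{e:gumbel} for some $\ell\to\infty$.

\emph{(ii)} Quadratic statistics satisfy \eqref{e:gumbel} for every $\ell=o(z_\alpha)$, however they vary with $\alpha$.
\end{lemma}

\begin{corollary}[Pareto and Cauchy combination tests]\label{c:main}
With exact $p$-values of continuously distributed statistics, the Pareto test is:
\begin{enumerate}
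\item[\emph{(i)}] calibrated for any fixed collection of Lipschitz convex statistics, including any continuous seminorms of a Gaussian process;
\item[\emph{(ii)}] uniformly calibrated over all collections of $d$ statistics, each of which is quadratic or has a log-concave exact $p$-value, provided that $\log d=o(z_\alpha)$.
\end{enumerate}
In both cases the Cauchy test satisfies $\limsup r(\alpha)\le1$, uniformly so in case \emph{(ii)}.
\end{corollary}

\begin{proof}
If $P_i$ is exact and log-concave, replace $S_i$ by $-\log P_i$. This statistic is standard exponential, so it satisfies \eqref{e:gumbel} for $\ell\le\log(1/\alpha)$. Now combine Theorem~\ref{t:uniform} with Lemma~\ref{l:marg}, taking $\ell=(z_\alpha\log d)^{1/2}$ in (ii). A rejection by the Cauchy test at level $\alpha$ implies one by the Pareto test at level $\tan(\pi\alpha)/\pi\sim\alpha$.
\end{proof}

\begin{example}[a marginal condition is needed for uniformity]
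Let $x\in\R^d$ and $y\in\R^k$ be independent standard normal vectors. Put $a=\alpha/d$, and consider the seminorms
\[
S_i=\max\{|x_i|/z_{a/2},\ k^{-1/2}\|y\|\}.
\]
Let $V_i$ and $V$ be the $p$-values of $|x_i|$ and $\|y\|$. As $k\to\infty$, the exact $p$-value $P_i$ approaches $V_i$ if $V_i<a$, and $a+(1-a)V$ otherwise. The equally weighted Pareto test therefore has limiting type-I error
\[
1-(1-\alpha)(1-\alpha/d)^{d-1}\sim(2-1/d)\alpha .
\]
So Corollary~\ref{c:main}(i) is not uniform over all seminorms, even for $d=2$. The cause is visible in the marginals, whose hazard rates drop abruptly at tail probability $a$.
\end{example}

\section{Characterizing uniform calibration}\label{s:sharp}

We now show that the ratio $\kappa=\log d/z_\alpha$ in the preceding results is the right measure of difficulty. Take equal weights. Let $c^*(\alpha,d)$ be the smallest critical value for $T_w$ that is honest at level $\alpha$ for all collections of $d$ log-concave $p$-values.

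\begin{theorem}\label{t:sharp}
Let $\alpha\in(0,1/4]$ and $d\ge2$ vary, and put $\kappa=\log d/z_\alpha$.

\emph{(i)} If $\kappa\to0$, then $c^*(\alpha,d)\sim c(\alpha,\log d)\sim1/\alpha$. If $\kappa\to\infty$, and in particular if $\alpha$ is fixed and $d\to\infty$, then
\[
c^*(\alpha,d)\sim c(\alpha,\log d)\sim e^{z_\alpha^2/2}\log d .
\]

\emph{(ii)} As $\alpha\downarrow0$, the Pareto test is uniformly calibrated over all collections of $d=d(\alpha)$ quadratic statistics if and only if $\kappa\to0$. The same holds for quadratic forms without linear terms, and for exact log-concave $p$-values.
\end{theorem}

For fixed $\alpha$ and large $d$, the required critical value is about $\log d$ under independence and $\alpha^{-1}\log d$ under arbitrary dependence. The constant $e^{z_\alpha^2/2}$ is smaller than $\alpha^{-1}$ by a factor asymptotic to $\{4\pi\log(1/\alpha)\}^{1/2}$ as $\alpha\downarrow0$.

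\begin{proof}
Write $z=z_\alpha$. Let $N$ be standard normal and let $E_1,\dots,E_d$ be standard exponential, all independent. Each $E_i$ is half the squared norm of a planar standard normal vector, so
\begin{equation}\label{e:example}
S_i=zN+E_i
\end{equation}
is a quadratic statistic. Its density is log-concave, being a convolution of log-concave densities. Its survival function is
\begin{equation}\label{e:surv}
\bar F(q)=\E(1\wedge e^{zN-q})=\bPhi(q/z)+e^{z^2/2-q}\,\Phi(q/z-z).
\end{equation}
The first expression is at most $e^{z^2/2-q}$. Hence
\begin{equation}\label{e:lower}
T_w\ge e^{zN-z^2/2}W_d,\qquad W_d:=d^{-1}\sum_ie^{E_i}.
\end{equation}
Here $W_d$ is independent of $N$, and $W_d/\log d\to1$ in probability by the weak law for Pareto variables.

(i) Identical tests show that $1/\alpha\le c^*$, and Theorem~\ref{t:finite} gives $c^*\le c$. The case $\kappa\to0$ now follows from \eqref{e:factor}.

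Let $\kappa\to\infty$, so that $d\to\infty$. The function $u\mapsto e^{z^2/2+u}\bPhi(z+u/z)$ is the density of $zN-E_1$. Thus $J_\alpha(L)=e^{-z^2/2}\pr(|zN-E_1|\le L)$. Taking $L=(z\log d)^{1/2}$ in \eqref{e:c} gives $c\le\{1+o(1)\}e^{z^2/2}\log d$. Conversely, for fixed $\eta\in(0,1/2)$, inequality \eqref{e:lower} gives
\[
\pr(T_w>e^{-2\eta}e^{z^2/2}\log d)\ge\{1-o(1)\}\,\bPhi(z-\eta/z).
\]
Since $\eta\le2z^2$, we have $\bPhi(z-\eta/z)\ge\alpha+\eta\phi(z)/z\ge(1+\eta)\alpha$. So $c^*\ge e^{-2\eta}e^{z^2/2}\log d$ eventually, which proves (i).

(ii) Sufficiency is Corollary~\ref{c:main}. For necessity, pass to a subsequence with $\kappa\to\kappa_0\in(0,\infty]$ and use \eqref{e:example}. For fixed $x\in\R$, let $A=\{N\ge z-x/z\}$. Then
\[
\pr(A)\sim e^x\alpha,\qquad1/\alpha\sim ze^{z^2/2}/\phi(0).
\]
If $\kappa_0=\infty$, then \eqref{e:lower} shows that, given $A$, the test rejects with probability tending to one. As $x$ is arbitrary, $r(\alpha)\to\infty$.

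Now let $\kappa_0<\infty$. Put $m=\int_0^{\kappa_0}dy/\Phi(y)$ and choose $x$ with $e^x<\phi(0)m$. By \eqref{e:surv}, uniformly in $v\ge-1$,
\begin{equation}\label{e:survasy}
\bar F(z^2+zv)\sim e^{-z^2/2-zv}\,\Phi(v).
\end{equation}
On $A$ we have $S_i\ge z^2-x+E_i$, and therefore
\[
T_w\ge\{1-o(1)\}\,ze^{z^2/2-x}\cdot\frac1{dz}\sum_{i=1}^d\frac{e^{E_i}1\{E_i\le\log d\}}{\Phi(E_i/z)} .
\]
The last factor is independent of $N$. Its mean tends to $m$ and its variance is at most $4/z^2$. By the choice of $x$, it follows that $\pr(T_w>1/\alpha,\,A)\sim e^x\alpha$.

The test also rejects if some $S_i$ exceeds the point $q$ with $\bar F(q)=\alpha/d$. By \eqref{e:survasy}, we have $(q-z^2)/z\to\kappa_0$ and $de^{z^2/2-q}\sim\alpha/\Phi(\kappa_0)$. Given $N$, on $A^c$, the events $\{S_i>q\}$ are independent with probability $e^{zN-q}$, and $de^{zN-q}=O(1/z)$ uniformly. Consequently
\[
\pr(\max_iS_i>q,\,A^c)\sim d\,\E(e^{zN-q};A^c)=de^{z^2/2-q}\Phi(-x/z)\sim\frac{\alpha}{2\Phi(\kappa_0)} .
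\]
Adding the two contributions and letting $e^x\uparrow\phi(0)m$ yields
\[
\liminf r(\alpha)\ge\phi(0)\int_0^{\kappa_0}\frac{dy}{\Phi(y)}+\frac1{2\Phi(\kappa_0)} .
\]
The right-hand side equals one at $\kappa_0=0$. Its derivative $[\phi(0)-\phi(\kappa_0)/\{2\Phi(\kappa_0)\}]/\Phi(\kappa_0)$ is positive for $\kappa_0>0$. So calibration fails.

To remove the linear term, replace $zN$ by $z\chi^2_k/(2k)^{1/2}$. For fixed $\alpha$ and $d$, the $p$-values converge jointly in law to those of \eqref{e:example} as $k\to\infty$. The rejection region is open, so the lower bounds persist.
\end{proof}

\begin{remark}
We have not determined $c^*$ asymptotically when $\kappa$ has a positive finite limit, and we do not claim that the exponent $2/3$ in \eqref{e:factor} is optimal. The lower bounds use nonlinear statistics and need not apply to $z$-tests alone. Studentized statistics are not convex in general and are not covered by \S\ref{s:convex}.
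\end{remark}

\section{An application to omnibus association tests}

Set-based association tests are computed from a score vector whose null law is taken to be Gaussian. Squared single-variant and burden scores are quadratic statistics, as are the kernel statistics of Wu et al.\ (2011). A Cauchy combination of Cauchy-combined $p$-values is again a weighted Cauchy combination. Corollary~\ref{c:main}(ii) therefore covers nested omnibus tests of the kind proposed by Liu et al.\ (2019), with $d$ the total number of component tests. The conclusion is uniform over the covariance of the scores, the kernels and the weights.

For a guarantee at a given level, one may adjust the $p$-values of the kernel statistics as in Example~\ref{e:hull} and use Theorem~\ref{t:finite}. The table evaluates the ratio in \eqref{e:factor} at $\alpha=10^{-6}$, rounded upwards. Under arbitrary dependence, the optimal factors of Vovk and Wang (2020) are about $4.6$ for $d=10$ and $7.5$ for $d=100$.

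\begin{center}
\begin{tabular}{lcccc}
$d$&$10$&$10^2$&$10^3$&$10^6$\\\hline
value of $v$&0.86&1.06&1.18&1.42\\
bound on $\alpha\,c(\alpha,\log d)$&1.45&1.74&2.00&2.72
\end{tabular}
\end{center}

\begin{remark}[family-wise error]
Suppose that the data are Gaussian whichever hypotheses are true, and that the $p$-values of the true hypotheses are log-concave. Following the multilevel scheme of Wilson (2019), reject the intersection hypothesis of every index set $R$ with $\sum_{i\in R}w_i/P_i>c(\alpha,H(w))$. The probability of any false rejection is at most $\alpha$. To see this, replace the $p$-values of the false hypotheses by the constant $1$ and apply Theorem~\ref{t:finite}.
\end{remark}

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{t:iff}}\label{a:iff}

Every tail limit $\mu$ satisfies $\mu\{x_i>s\}=1/s$. If $\mu$ is homogeneous, it has the polar form $y^{-2}dy\,\sigma(d\xi)$. As in Chakraborty et al.\ (2025), we obtain
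\[
\mu\{w^\top x>1\}=\int w^\top\xi\,\sigma(d\xi)=\sum_iw_i\,\mu\{x_i>1\}=1,\qquad\mu\{w^\top x=1\}=0 .
\]
If all tail limits are homogeneous, relative compactness now gives $t\,\pr(T_w>t)\to1$.

The converse adapts the idea that stability of a vector can be read from its projections (Samorodnitsky and Taqqu, 1994, Theorem 2.1.5). Assume calibration for all weights, and let $\mu$ be a tail limit. For each $v\in(0,\infty)^d$, the image of $\mu$ under $x\mapsto v^\top x$ is then $\|v\|_1y^{-2}dy$. Since $\int(1\wedge\|x\|_1^2)\,d\mu<\infty$, the function
\[
\Lambda(v)=\int\big(1-e^{-v^\top x}-v^\top x\,1\{\|x\|_1\le1\}\big)\mu(dx)
\]
is finite and smooth on $(0,\infty)^d$. For $s>0$,
\[
\Lambda(sv)-s\Lambda(v)=\|v\|_1\int_0^\infty\{1-e^{-sy}-s(1-e^{-y})\}y^{-2}dy ,
\]
which is linear in $v$. Taking Laplacians gives $(\Delta\Lambda)(sv)=s^{-1}(\Delta\Lambda)(v)$. But $-\Delta\Lambda$ is the Laplace transform of $\nu(dx)=\|x\|_2^2\,\mu(dx)$. By uniqueness of Laplace transforms, $\nu(sA)=s\nu(A)$. Hence $\mu(sA)=s^{-1}\mu(A)$.\qed

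\subsection{Proof of Lemma~\ref{l:marg}}\label{a:marg}

We first record a local limit theorem.

\begin{lemma}\label{l:llt}
Let $Y_n$ be quadratic statistics with mean zero and variance one. Along a subsequence, their densities $f_n$ converge uniformly on some interval $[-\eta,\eta]$ to a continuous positive function $f$.
\end{lemma}

\begin{proof}
Diagonalizing, write
\[
Y_n=\sum_j\{a_{nj}(N_j^2-1)+b_{nj}N_j\},
\]
where the $N_j$ are independent standard normal, $a_{nj}\ge0$, and the terms are ordered by decreasing variance. Along a subsequence, all the coefficients converge. The $j$th term has variance at most $1/j$, and its fourth moment is at most $15$ times its squared variance. Lyapunov's theorem, applied to the terms of large index, shows that along a subsequence $Y_n$ converges in law to
\[
Y=\sigma N_0+\sum_j\{a_j(N_j^2-1)+b_jN_j\},
\]
which has mean zero and variance one. We absorb the terms with $a_j=0$ into $\sigma N_0$.

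If $\sigma>0$, or if at least three $a_j$ are positive, then the characteristic function of $Y$ is integrable. Otherwise $Y$ is a strictly convex quadratic polynomial in one or two variables, and polar coordinates about its minimizer give its density. In both cases, the distribution function $F$ of $Y$ is continuous, and has a continuous derivative $f$ on $\{F>0\}$. This open set contains zero. Also $F<1$ everywhere.

The distribution functions $F_n$ of $Y_n$ are log-concave by the theorem of Pr\'ekopa (1973), and hence so is $F$. If $f$ vanished at a point of $\{F>0\}$, concavity would force $\log F$ to be constant to the right of that point, contradicting $F<1$. Thus $f>0$ there. Finally, when concave functions converge pointwise to a continuously differentiable function, their one-sided derivatives converge locally uniformly. Applying this to $\log F_n$ proves the claim.
\end{proof}

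\begin{proof}[Proof of Lemma~\ref{l:marg}]
In both parts, $S$ denotes the statistic and $q$ its upper $\alpha$-quantile.

(i) By Lemma~\ref{l:ehrhard} and continuity of the distribution, $\zeta$ is finite and concave to the right of the median $s_0$. Gaussian concentration gives $\zeta(s)\ge(s-s_0)/C$ there, for a constant $C$. Hence the slopes of $\zeta$ decrease to a limit $\beta>0$. Put $\lambda=\beta z_\alpha$. Uniformly for bounded $u$,
\[
\zeta(q+u/\lambda)=z_\alpha+\{u+o(1)\}/z_\alpha .
\]
Since $\bPhi(z+u/z)/\bPhi(z)\to e^{-u}$ locally uniformly as $z\to\infty$, condition \eqref{e:gumbel} holds for every fixed $\ell$. It therefore holds for some $\ell\to\infty$.

(ii) By choosing the worst index $i$, it suffices to treat one sequence of statistics. We may also pass to subsequences. By Lemma~\ref{l:llt}, $\pr(S>\E S)$ is bounded away from zero, so $q>\E S$ for small $\alpha$.

Let $K$ be the cumulant generating function of $S$. Its derivative tends to infinity at the right end of its domain, so there is $\lambda>0$ with $K'(\lambda)=q$. Every exponential tilt by $S$ is again a Gaussian measure, under which $S$ is a quadratic statistic. The third cumulant of such a statistic has the form $\sum_j(8a_j^3+6a_jb_j^2)\ge0$, so $K''$ is non-decreasing. With $\tau=\lambda K''(\lambda)^{1/2}$, we get
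\[
\gamma:=\lambda q-K(\lambda)=\int_0^\lambda sK''(s)\,ds\le\tau^2/2 .
\]
Let $f_\alpha$ be the density of $(S-q)/K''(\lambda)^{1/2}$ under the measure tilted by $\lambda$. Undoing the tilt gives
\begin{equation}\label{e:tilt}
\pr(S>q+u/\lambda)=e^{-\gamma}\int_{u/\tau}^\infty e^{-\tau y}f_\alpha(y)\,dy
=\frac{e^{-\gamma-u}}{\tau}\int_0^\infty e^{-y}f_\alpha\Big(\frac{u+y}{\tau}\Big)dy .
\end{equation}
By Lemma~\ref{l:llt}, we may assume that $f_\alpha\to f$ uniformly on $[-\eta,\eta]$, where $f$ is continuous and positive. Setting $u=0$ in \eqref{e:tilt} gives $\alpha\ge c_0\exp(-\tau^2/2-\eta\tau)$ for some $c_0>0$. Thus $\liminf\tau/z_\alpha\ge1$, so $\tau\to\infty$ and $\ell/\tau\to0$.

In the last integral in \eqref{e:tilt}, the range $y>\eta\tau/2$ contributes at most $\tau e^{-\eta\tau/2}\to0$. By dominated convergence, the rest tends to $f(0)$ uniformly in $|u|\le\ell$. Dividing \eqref{e:tilt} by its value $\alpha$ at $u=0$ proves \eqref{e:gumbel}.
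\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep1pt}
\item Bentkus, V. (2004). On Hoeffding's inequalities. \emph{Ann. Probab.} 32, 1650--1673.
\item Bogachev, V. I. (1998). \emph{Gaussian Measures}. American Mathematical Society.
\item Chakraborty, P., Guo, F. R., Shedden, K. and Stoev, S. (2025). On the universal calibration of heavy-tailed combination tests. arXiv:2509.12066.
\item Chen, Y., Wang, R., Wang, Y. and Zhu, W. (2026). Sub-uniformity of harmonic mean p-values. arXiv:2405.01368.
\item Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53, 281--301.
\item Eldan, R. and Lee, J. R. (2018). Regularization under diffusion and anticoncentration of the information content. \emph{Duke Math. J.} 167, 969--993.
\item Fang, Y., Chang, C., Park, Y. and Tseng, G. C. (2023). Heavy-tailed distribution for combining dependent $p$-values with asymptotic robustness. \emph{Statist. Sinica} 33; arXiv:2103.12967.
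\item Good, I. J. (1958). Significance tests in parallel and in series. \emph{J. Amer. Statist. Assoc.} 53, 799--813.
\item Gozlan, N., Madiman, M., Roberto, C. and Samson, P.-M. (2019). Deviation inequalities for convex functions motivated by the Talagrand conjecture. \emph{J. Math. Sci.} 238, 453--462.
\item Gui, L., Jiang, Y. and Wang, J. (2025). Aggregating dependent signals with heavy-tailed combination tests. \emph{Biometrika}; arXiv:2310.20460.
\item Gui, L., Mao, T., Wang, J. and Wang, R. (2025). Validity and power of heavy-tailed combination tests under asymptotic dependence. arXiv:2508.05818.
\item Hult, H. and Lindskog, F. (2006). Regular variation for measures on metric spaces. \emph{Publ. Inst. Math. (Beograd)} 80(94), 121--140.
\item Lehec, J. (2016). Regularization in $L_1$ for the Ornstein--Uhlenbeck semigroup. \emph{Ann. Fac. Sci. Toulouse Math.} 25, 191--204.
\item Li, X., Li, Z., Zhou, H. et al. (2020). Dynamic incorporation of multiple in silico functional annotations empowers rare variant association analysis of large whole-genome sequencing studies at scale. \emph{Nat. Genet.} 52, 969--983.
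\item Liu, T. (2026). Copula geometry and second-order calibration of heavily right aggregation. arXiv:2609.29658.
\item Liu, Y., Chen, S., Li, Z., Morrison, A. C., Boerwinkle, E. and Lin, X. (2019). ACAT: a fast and powerful p value combination method for rare-variant analysis in sequencing studies. \emph{Am. J. Hum. Genet.} 104, 410--421.
\item Liu, Y. and Xie, J. (2020). Cauchy combination test: a powerful test with analytic $p$-value calculation under arbitrary dependency structures. \emph{J. Amer. Statist. Assoc.} 115, 393--402.
\item Long, M., Li, Z., Zhang, W. and Li, Q. (2023). The Cauchy combination test under arbitrary dependence structures. \emph{Amer. Statist.} 77, 134--142.
\item Ota, H. (2026). Fixed-level calibration of the Cauchy combination test. arXiv:2603.22668.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.
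\item Samorodnitsky, G. and Taqqu, M. S. (1994). \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall.
\item Vovk, V. and Wang, R. (2020). Combining $p$-values via averaging. \emph{Biometrika} 107, 791--808.
\item Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.
\item Wilson, D. J. (2019). The harmonic mean $p$-value for combining dependent tests. \emph{Proc. Natl. Acad. Sci. USA} 116, 1195--1200.
\item Wu, M. C., Lee, S., Cai, T., Li, Y., Boehnke, M. and Lin, X. (2011). Rare-variant association testing for sequencing data with the sequence kernel association test. \emph{Am. J. Hum. Genet.} 89, 82--93.
\item Yang, H. and Xue, L. (2026). Asymptotic theory for combining dependent $p$-values for global hypothesis testing. arXiv:2609.30744.
\item Zhao, P., Wang, H. and Feng, L. (2026). Rank-based tests for mutual independence of high-dimensional random vectors via $L_q$ norm. arXiv:2605.25380.
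\end{list}

\end{document}
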